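\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}\def\HH{\mathbb H}
\def\PP{\mathbb P}\def\EE{\mathbb E}\def\e{\varepsilon}
\def\G{\widehat G}\def\W{\mathcal W}\def\J{\mathcal J}\def\K{\mathcal K}\def\LL{\mathcal L}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}\def\Ai{\operatorname{Ai}}
\def\Res{\operatorname{Res}}\def\sgn{\operatorname{sgn}}

\title[A criterion for Airy edge fluctuations]{A necessary and sufficient condition for Airy edge fluctuations of discrete interlaced particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study uniformly random discrete Gelfand--Tsetlin patterns with an arbitrary deterministic top row. No limit shape is assumed. Each point of the finite-$n$ edge curve corresponds to a double root $t$ of the derivative of an explicit function $f$, and has natural space and time scales. We prove that the rescaled paths at that point converge to the Airy line ensemble, uniformly on compact sets, if and only if both scales are large compared with the lattice spacing and $f''''(t)^3/f'''(t)^4\to0$. We also give error bounds that are uniform over all top rows. In the setting of Duse and Metcalfe they are $O(n^{-1/3})$ for the correlation kernel and $O(n^{-2/3})$ for the Tracy--Widom approximation.
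\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the model and the results}

Fix $X=\{x_1>\dots>x_n\}\subset\Z$. Choose integers $y_i^{(r)}$, $1\le i\le r\le n$, uniformly at random subject to
\[
y_i^{(n)}=x_i,\qquad y_i^{(r+1)}\ge y_i^{(r)}>y_{i+1}^{(r+1)}.
\]
We put a \emph{particle} at each site $(y_i^{(r)},n-r)$ and call the other sites \emph{holes}. The second coordinate is the depth, and \emph{row $k$} is the row at depth $k$. Such a pattern is a uniformly random lozenge tiling of a trapezoid with dents at $X$.

Duse and Metcalfe \cite{DM} proved that, at a fixed typical point of the edge, the correlation kernel converges to the extended Airy kernel. They assume that the empirical measure of $X/n$ converges weakly, and that the particles and holes of the top row converge in the Hausdorff sense. In four of their twelve cases they need a further condition on the limit. They obtain no rate, and they leave open the convergence of the particle process itself. We remove all three assumptions and determine exactly when the conclusion holds. Informally, Theorems \ref{main} and \ref{rate} say the following.

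\begin{thm}
For any sequence of top rows and edge points, the rescaled edge paths converge to the Airy line ensemble if and only if one explicit parameter $\e$ tends to zero. The error is $O(\e)$ for the kernel, and $O(\e^2)$ for the distribution function of each path.
\end{thm}

The edge point may move with $n$. It may approach a cusp or a tangency point, or face a gap of the top row that is invisible on the macroscopic scale.

We now compare this with earlier work. Petrov \cite{P} proved convergence of the kernel when $X$ consists of a fixed number of macroscopic blocks. Aggarwal and Huang \cite{AH} proved convergence to the Airy line ensemble for generic simply connected polygons, away from cusps and tangency points. They remark that one microscopic defect can change the edge statistics, and that the precise conditions for the Airy limit seem subtle. Theorem \ref{main} finds these conditions for trapezoids. Huang, Xu and Xu \cite{HXX} recently proved line ensemble convergence for several families of dynamics, for every $\beta>0$. They treat the extreme edge at macroscopic times, and assume a limiting density with a square-root edge. Ahn \cite{Ahn} obtained the Airy point process for related models from representation theory. The papers \cite{AH,HXX,Ahn} cover models that we do not, but they give sufficient conditions only.

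Necessary and sufficient conditions are known for Bernoulli walks with packed initial data \cite{DNV} and for Wigner matrices \cite{LY}. For non-intersecting Brownian motions with deterministic starting points, Airy and Pearcey limits at mesoscopic gaps were found in \cite{CNV,NV}. We know of no earlier criterion, or uniform error bound, for arbitrary top rows.

The proof rests on a factorisation of $f'$ into a rational function and the Cauchy transform of a positive measure. This gives one contour of descent that serves for all top rows. The other contours are controlled by Koebe's theorem. Tightness comes from a bound on the probability of an entire trajectory.

\subsection{The determinantal structure}

For a finite interval $I\subset\Z$, define the rational function
\[
G_I(w):=\prod_{x\in X}(w-x)\Big/\prod_{j\in I}(w-j).
\]
To sites $(u,k)$ and $(v,k')$ attach $U=\{u-k+1,\dots,u-1\}$ and $V=\{v-k',\dots,v\}$. By \cite{DM1,P}, the particles are determinantal. For $1\le k,k'<n$, $u\ge x_n+k$ and $v\ge x_n+k'$, their kernel is
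\begin{equation}\label{K}
K(U,V)=\frac{k'!}{(k-1)!}\bigg[\sum_{x\in X,\,x\ge u}\frac1{G_U'(x)}\oint\frac{G_V(w)}{w-x}\frac{dw}{2\pi i}-1_{(v\ge u,\,k'<k)}\oint\frac{G_V(w)}{G_U(w)}\frac{dw}{2\pi i}\bigg],
\end{equation}
where the contours are large circles. With its prefactor, the last integral equals $\binom{v-u+k-k'-1}{v-u}$.

The intervals $U$ and $V$ also index the two kinds of unit triangle. They form a lozenge when $V$ is $U$ with a point added at the left end, at the right end, or at both ends. The last kind is a particle. Up to conjugation by signs, $K$ is the inverse Kasteleyn matrix \cite[Section 6]{P}. So by \cite{Ke}, distinct lozenges satisfy
\begin{equation}\label{Ken}
\PP\big((U_1,V_1),\dots,(U_N,V_N)\text{ all occur}\big)=|\det[K(U_i,V_j)]|.
\end{equation}
We use this only when $X$ has points on both sides of each interval and contains none of the intervals. The triangles then lie in the polygon tiled in \cite{P}.

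\subsection{The edge and its scales}

Let $\varphi$ be the indicator of $X+[-\frac12,\frac12]$, and put
\[
R(w):=\exp\int\frac{\varphi(x)\,dx}{w-x}=\prod_{x\in X}\frac{w-x+\frac12}{w-x-\frac12}.
\]
Fix $t\in\R$ with $R(t)\notin\{0,1,\infty\}$. Applying the edge parameterisation of \cite{DM1} to $\varphi$, define
\[
a:=t+\frac{R(t)(R(t)-1)}{R'(t)},\quad b:=t+\frac{R(t)-1}{R'(t)},\quad f'(w):=\int\frac{\varphi(x)-1_{[a,b]}(x)}{w-x}\,dx.
\]
Then $a<b$ and $f'(t)=f''(t)=0$. The \emph{edge point} has position $b$ and depth $k_0:=b-a$. We call $(X,t)$ \emph{admissible} if also $f'''(t)\ne0$.

If $R(t)>1$ then $t>b$. This is the \emph{particle case}; we set $\iota=1$ and call the particles \emph{dots}. If $R(t)<0$ then $a<t<b$. This is the \emph{hole case}; we set $\iota=-1$ and call the holes dots. The remaining case, $t<a$, becomes the particle case under the symmetry $(u,k)\mapsto(k-u,k)$ of the model, and we do not mention it again.

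Put $A:=t-a$, $B:=t-b$, $D:=\min(|A|,|B|)$ and $q:=k_0/|AB|$. Define real numbers
\[
\sigma:=\Big(\frac{2\iota}{f'''(t)}\Big)^{1/3},\qquad \kappa:=\frac1{q\sigma},\qquad T:=\frac{2|AB|}{\sigma^2}.
\]
Here $|\kappa|$ is the space scale and $T$ is the time scale. The \emph{coordinates} of a point $(u,k)\in\R^2$ are
\[
\tau:=(k_0-k)/T,\qquad \xi:=\big(u-b-(1-k/k_0)B\big)/\kappa .
\]
Let $E$ be the union of the unit intervals centred at the dots of the top row. Let $\delta$ be the distance from $t$ to $E\cup\{a,b\}$, and put
\[
\e:=\max\big(|\sigma|/\delta,\ \sigma^4|f''''(t)|\big).
\]

Fix an integer $M>\max(x_1,t)$, and number the dots of each row from $M$ leftwards. Let $m$ be the number of dots of the top row in $(t,M]$. For $j\in\Z$, let $Y_j(\tau)$ be the coordinate $\xi$ of dot number $m+j$ if $\sigma>0$, and of dot number $m+1-j$ if $\sigma<0$. We interpolate linearly between rows. Missing dots are placed at $u=+\infty$ if their number is $\le0$, and at $u=-\infty$ otherwise.

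\subsection{Statement of the main results}

Let $\LL_1>\LL_2>\cdots$ be the parabolic Airy line ensemble \cite{CH}, normalised so that $\LL_1(\tau)+\tau^2$ is the Airy$_2$ process. Its paths are continuous, and its kernel is
\[
K_{\Ai}(\tau,\xi;\tau',\xi')=\iint\frac{e^{w^3/3+\tau w^2-\xi w}}{e^{z^3/3+\tau'z^2-\xi'z}}\frac{dz\,dw}{(2\pi i)^2(w-z)}-1_{(\tau>\tau')}\frac{e^{-(\xi-\xi')^2/4(\tau-\tau')}}{\sqrt{4\pi(\tau-\tau')}}.
\]
Both contours run upwards. The $w$ contour has directions $\pm\pi/3$, and the $z$ contour lies to its left with directions $\pm2\pi/3$. We write $\widetilde K_{\Ai}$ for the double integral.

\begin{thm}\label{main}
For any sequence of admissible pairs $(X,t)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $T\to\infty$, $|\kappa|\to\infty$ and $f''''(t)^3/f'''(t)^4\to0$.
\item[(b)] $\e\to0$.
\item[(c)] $(Y_j)_{j\ge1}$ converges in law to $(\LL_j)_{j\ge1}$, uniformly on compact sets, and on row $\lfloor k_0\rfloor$ we have $Y_0\to+\infty$ in probability.
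\item[(d)] $T\to\infty$, and the coordinates $\xi$ of the dots on row $\lfloor k_0\rfloor$ converge in law to the Airy point process.
\end{enumerate}
\end{thm}

\begin{thm}\label{rate}
For each $L\ge1$ there are $\e_L,C_L>0$ such that the following hold for every admissible pair with $\e\le\e_L$.
\begin{enumerate}
\item On the sites with $|\tau|,|\xi|\le L$, the dots have a correlation kernel $\K$ with
\[
\big|\,|\kappa|\,\K(p,p')-K_{\Ai}(\tau,\xi;\tau',\xi')\big|\le C_L\e\qquad\text{whenever }\tau-\tau'\notin(0,1/L).
\]
\item Let $|k-k_0|\le1$, and let $\xi\ge-L$ be the coordinate of a half-integer position on row $k$. Then on that row, for all $j\ge1$,
\[
|\PP(Y_j\le\xi)-\PP(\LL_j(0)\le\xi)|\le C_L\e^2 .
\]
\end{enumerate}
\end{thm}

For $j=1$, part (2) is a rate of convergence to the GUE Tracy--Widom law. That careful centring can improve such a rate from $n^{-1/3}$ to $n^{-2/3}$ is known for other models \cite{FF,JM}. We do not prove a matching lower bound.

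Now consider the setting of \cite{DM}. The empirical measure of $X/n$ converges weakly to $\mu$, and $t_0$ is the parameter of a typical edge point of $\mu$. Take $t=nt_0$. Fix a closed interval centred at $t_0$, near which $\mu$ is zero or Lebesgue measure. Call a dot $x$ of the top row \emph{stray} if $x/n$ lies in that interval. The Hausdorff assumption of \cite{DM} excludes stray dots.

\begin{cor}\label{cor}
In this setting:
\begin{enumerate}
\item If there are no stray dots, then $\e\asymp n^{-1/3}$.
\item If $\sum_{x\text{ stray}}|x-t|^{-3}=o(n^{-2})$, then (a)--(d) hold.
\item Suppose that the pairs are admissible and the number of stray dots is bounded. Then (a)--(d) hold if and only if $n^{-2/3}\operatorname{dist}(t,E)\to\infty$.
\end{enumerate}
\end{cor}

So weak convergence alone is not enough. When only the last condition in (a) fails, Section \ref{nec} identifies the subsequential limits on a row, at the appropriate scale. They are given by \eqref{Kinf}, which has the same form as the Pearcey kernel and the Airy kernels with wanderers \cite{AFM}.

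\subsection{Notation and terminology}

From now on we translate so that $t=0$; the sites then lie on a translate of $\Z$. We write $\HH$ for the upper half-plane and $\mathcal C:=\{\pi/12\le\arg w\le11\pi/12\}$. Constants $c,C>0$, and those in $O(\cdot)$ and $\asymp$, may depend on the window size $L$ but not on $(X,t)$. Except in Lemma \ref{scale} and Sections \ref{nec} and \ref{cors}, $\e$ is small in terms of $L$, and $\ell:=\e^{-1/4}$.

\section{The steepest descent functions}

\subsection{A factorisation of $f'$}

Put $g:=\iota f$, normalised by $g(0)=0$. Since $\int_\R(w-x)^{-2}dx=0$ for non-real $w$, in both cases
\[
g''(w)=-\int_E\frac{dx}{(w-x)^2}+\frac q{(1+w/A)(1+w/B)}.
\]
Hence $q=\int_Ex^{-2}dx$, and
\begin{equation}\label{basic}
q\le2/\delta,\qquad |g'''(0)|\le4q/\delta,\qquad |g''''(0)|\le12q/\delta^2.
\end{equation}
The first two inequalities give
\begin{equation}\label{sizes}
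|\kappa|^{-1}\le2\e,\quad q\sigma^2\ge\tfrac12\e^{-1},\quad |\sigma|\ge\tfrac14\e^{-2},\quad k_0\ge\tfrac12\e^{-3},\quad T\ge2\e^{-2}.
\end{equation}
Define
\[
\Psi(w):=\int_0^w\frac{z^2\,dz}{(1+z/A)(1+z/B)}.
\]

\begin{lem}\label{fact}
We have $g'=\Psi'h$, where
\[
h(w)=\int\frac{\rho(dx)}{w-x},\qquad \rho(dx):=\frac{|\varphi(x)-1_{[a,b]}(x)|}{|\Psi'(x)|}\,dx .
\]
\end{lem}

\begin{proof}
Let $\nu:=(\varphi-1_{[a,b]})dx$ and $Q(x):=(x-a)(x-b)/x^2$. Then $Q\nu\ge0$. Since $Q$ is a quadratic polynomial in $1/x$, the quotient $(Q(w)-Q(x))/(w-x)$ is a combination of $x^{-1}$ and $x^{-2}$. Both integrate to zero against $\nu$, because $f'(0)=f''(0)=0$. So $Q(w)f'(w)=\int Q(x)\nu(dx)/(w-x)$. Now divide by $|AB|$.
\end{proof}

The measure $\rho$ is supported in $|x|\ge\delta$, and $\Im h<0$ in $\HH$. Moreover
\begin{equation}\label{h0}
h(0)=\sigma^{-3},\qquad h'(0)=-\int\frac{\rho(dx)}{x^2}=\frac{g''''(0)}6+\sigma^{-3}\Big(\frac1A+\frac1B\Big),
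\end{equation}
\begin{equation}\label{hw}
h(w)-h(0)=w\int\frac{\rho(dx)}{x(w-x)}.
\end{equation}
In particular $\sigma^4|h'(0)|\le3\e$. For $|z|\le1/(2\e)$ this gives
\begin{equation}\label{hloc}
|\sigma^3h(\sigma z)-1|\le6\e|z|,\qquad \sigma^3h(\sigma z)=1+\sigma^4h'(0)z+O(\e^2|z|^2).
\end{equation}

\subsection{The functions $G_I$}

For an interval $I$, put $\G_I:=(G_I/G_I(0))^\iota$. Write
\[
\min I-\tfrac12=a+\lambda A+d,\qquad \max I+\tfrac12=b+\lambda B+d,\qquad \varrho:=|\lambda|+|d|/D.
\]
The \emph{coordinates} of $I$ are those of the point $(\max I+\frac12,|I|)$, so that $\lambda=2\tau/(q\sigma^2)$ and $d=\kappa\xi$. The \emph{window} $\W_L$ is the set of intervals with $|\tau|,|\xi|\le L$. By \eqref{sizes}, $\varrho=O(\e)$ on $\W_L$. Moving an end of $I$ by one step changes its coordinates by $O(\e)$.

Let $g+F_I$, with $F_I(0)=0$, be the function obtained from $g$ by replacing $[a,b]$ with $I+[-\frac12,\frac12]$. Differentiating along the segment that joins these two intervals gives
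\[
F_I'(w)=\int_0^1\frac{\iota k_0(\lambda w-d)\,d\theta}{(A+w-\theta(\lambda A+d))(B+w-\theta(\lambda B+d))}.
\]
So if $|1+w/A|,|1+w/B|\ge c$ and $\varrho$ is small, then
\begin{equation}\label{F}
F_I'(w)=\Psi'(w)\,\frac{q(\lambda w-d)}{w^2}\,(1+O(\varrho)).
\end{equation}

Next we compare each factor of $G_I$ with its average over a unit interval. If $w$ is at distance $\Delta\ge1$ from the zeros and poles of $\G_I$, then
\begin{equation}\label{smear}
(\log\G_I)'(w)=g'(w)+F_I'(w)+O(\Delta^{-2}).
\end{equation}
Also, $\log|w|-\int_{-1/2}^{1/2}\log|w-x|\,dx$ is bounded above everywhere, and is $O(|w|^{-2})$ for $|w|\ge1$. Hence, at distance at least $1$ from the poles of $\G_I$,
\begin{equation}\label{upper}
\log|\G_I|\le\Re(g+F_I)+C.
\end{equation}
Likewise $\log|\G_I/\G_{I'}|=\Re(F_I-F_{I'})+O(1)$ at distance at least $1$ from $I\triangle I'$.

\begin{lem}\label{taylor}
Let $|z|\le3\ell$.
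\begin{enumerate}
\item For $I\in\W_L$, $\ \log\G_I(\sigma z)=\frac13z^3+\tau z^2-\xi z+O(\e(1+|z|^4))$.
\item Suppose that $\big||I|-k_0\big|\le1$ and $-L\le\xi\le2\log(1/\e)$. Then there are a real M\"obius map $\omega(z)=z+O(\e(|\xi|+|z|^2))$ and a constant $c_I=o(1)$ with
\[
\log\G_I(\sigma\omega(z))=c_I+\tfrac13z^3-\xi z+O\big(\e^2(1+\xi^2)(1+|z|^5)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The error in \eqref{smear} contributes $O(|\sigma z|/\delta^2)=O(\e^4|z|)$. So (1) follows from \eqref{hloc} and \eqref{F}.

In (2) we have $\tau=O(\e^2)$ and $\varrho=O(\e^2(1+|\xi|))$. The same equations therefore give
\[
\log\G_I(\sigma z)=\tfrac13z^3+\beta_1z^4-\xi z+\beta_2\xi z^2
\]
up to the stated error, with real $\beta_1,\beta_2=O(\e)$. Substituting $z\mapsto z/(1+\beta_1z)$ turns this into $\frac13z^3+\eta z^2-\xi z$, where $\eta=(\beta_1+\beta_2)\xi$. Substituting $z\mapsto z-\eta$ then removes the quadratic term, at a cost of $\eta^2z$ and a constant.
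\end{proof}

Let $S_1$ and $S_3$ be the parts of $X$ to the right and to the left of $I$, and let $S_2:=I\setminus X$. Suppose that $\varrho$ is small, and go round $\R\cup\{\infty\}$ leftwards from $0$. We meet the zeros and poles of $\G_I$ in five blocks, which may be empty:
\[
\begin{array}{l|ccccc}
&Z_-\text{ (zeros)}&P_-\text{ (poles)}&Z_0\text{ (zeros)}&P_+\text{ (poles)}&Z_+\text{ (zeros)}\\ \hline
\text{particle case}&S_1\cap\R_-&S_2&S_3&\{\infty\}&S_1\cap\R_+\\
\text{hole case}&S_2\cap\R_-&S_3&\{\infty\}&S_1&S_2\cap\R_+
\end{array}
\]
The point $\infty$ has the stated type when $|I|<n$. When $|I|\ge n$, no zero lies between two poles in this order. We call $I$ \emph{proper} if some zero does lie between two poles. Then $|I|<n$ and $S_3\neq\emptyset$. So \eqref{K} applies at any sites whose intervals $U$ and $V$ are all proper.

\subsection{The conditions (a) and (b)}

\begin{lem}\label{scale}
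Suppose that $T,|\kappa|\to\infty$, and put $\varsigma:=\min(|\sigma|,|h'(0)|^{-1/4})$. Then
\[
D/|\sigma|\to\infty,\quad q\varsigma\to0,\quad\varsigma\to\infty,\quad\delta\ge c\min(D,|h'(0)|^{-1/4}),\quad q\varsigma^2\ge c .
\]
Consequently (a) and (b) of Theorem \ref{main} are equivalent.
\end{lem}

\begin{proof}
If $\max(|A|,|B|)\le2D$ then $T\le4D^2/\sigma^2$. Otherwise $k_0\ge\frac12\max(|A|,|B|)$, and so $|\kappa|\le2D/|\sigma|$. Thus $D/|\sigma|\to\infty$. Also $q\varsigma\le1/|\kappa|\to0$.

By \eqref{basic} and \eqref{h0}, $|\sigma|^{-3}\le2q/\delta$ and $|h'(0)|\le6q/\delta^2$. Therefore
\begin{equation}\label{star}
\min(\delta/\varsigma,\ \delta^2/\varsigma^2)\le6q\varsigma^2 .
\end{equation}
Suppose that $\varsigma$ is bounded along a subsequence. Then \eqref{star} gives $\delta=o(\varsigma)$, so $\delta$ is the distance to $E$. Hence $q\ge1/(\delta(\delta+1))$, which contradicts $q\varsigma\to0$. So $\varsigma\to\infty$.

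If $\delta\le D/4$, the nearest unit interval of $E$ contributes at least $\frac14(\delta+1)^{-4}$ to $\int\rho(dx)/x^2$. This gives the bound on $\delta$, and then \eqref{star} gives $q\varsigma^2\ge c$.

The last condition in (a) says that $\sigma^4f''''(t)\to0$. So under (a) we have $\sigma^4h'(0)\to0$ by \eqref{h0}, and hence $\delta/|\sigma|\to\infty$. This is (b). The converse follows from \eqref{sizes}.
\end{proof}

\section{Steepest descent analysis}

\subsection{Contours of descent and ascent}

The next two lemmas are proved in Section \ref{cont}. The first concerns only $\Psi$, and its constants are absolute. Put $W:=\pi AB(A+B)$ in the particle case and $W:=\infty$ in the hole case.

\begin{lem}\label{middle}
On the strip $-W<\Im\zeta<0$, the map $\Psi$ has an inverse branch $\psi$ with values in $\HH$ and $\psi(0)=0$. Let $\zeta(s)$, $0\le s<W$, be a $C^1$ path with $\zeta(0)=0$ and $\zeta'=-i+\beta(s)$, where $-1\le\beta\le1$. Put $w(s):=\psi(\zeta(s))$ and $\Lambda(s):=\int_0^sds'/|w(s')|$.
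\begin{enumerate}
\item In the hole case, $w(s)$ stays in $\mathcal C$ and tends to $\infty$. In the particle case, it stays in $\mathcal C$ until the first time $s_1$ at which $|w|=A/2$. After that it keeps a distance $cA$ from $[-A,\infty)$, we have $\Lambda(s)\le C\Lambda(s_1)$, and the path ends on $(-\infty,-A)$.
\item $\Lambda\ge c\int_0^{|w|}r(1+r/D)^{-2}dr$ and $|dw|\le C(1+|w|/D)^2|w|^{-1}d\Lambda$.
\end{enumerate}
\end{lem}

We write $\gamma$ for such a path together with its complex conjugate, oriented upwards through $0$. By part (1), \eqref{F} and \eqref{upper} hold on $\gamma$.

Suppose that lengths are measured in a unit for which $D$ is large, and that $1\le\ell\le D/4$. We call $s\le\ell^3$ the \emph{near part} of $\gamma$, and the rest the \emph{far part}. Since $s\le|\Psi(w)|\le\sqrt2s$, we have $|w|\asymp s^{1/3}$ on the near part and $|w|\ge\ell/2$ on the far part. Also $\Lambda(\ell^3)\asymp\ell^2$. By part (2), for fixed $c'>0$ and $D$ large in terms of $c'$,
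\begin{equation}\label{tail}
\int_{\text{far}}e^{-c'\Lambda}|dw|\le Ce^{-c\ell^2}.
\end{equation}

\begin{lem}\label{arms}
For each non-constant $\G=\G_I$ there is $\vartheta\in\{\pi/4,3\pi/4\}$ with the following property. Let $z_0\in\HH$ satisfy $\G(z_0)=y_0e^{i\vartheta}$, $y_0>0$. Then there is a curve $z(y)\in\HH$, $y>0$, with $z(y_0)=z_0$ and $\G(z(y))=ye^{i\vartheta}$. It tends to a zero as $y\to0$ and to a pole as $y\to\infty$. Moreover
\begin{equation}\label{koebe}
y|z'(y)|\le8|z(y)-w|\qquad\text{whenever }|\G(w)|\notin(y/2,3y/2).
\end{equation}
\end{lem}

We call the parts $y\ge y_0$ and $y\le y_0$ the \emph{rising} and \emph{falling arms} from $z_0$. By \eqref{koebe},
\begin{equation}\label{armint}
\int_{\text{rising}}\frac{|dz|}{|\G(z)||z-w|}\le\frac8{y_0},\qquad\int_{\text{falling}}\frac{|\G(z)||dz|}{|z-w|}\le8y_0,
\end{equation}
provided that $|\G(w)|\le y_0/2$ and $|\G(w)|\ge2y_0$ respectively.

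We now use these arms to build three curves. Take $|\sigma|$ as the unit of length, and suppose that $\sigma>0$; for $\sigma<0$ take mirror images and exchange $\Gamma_+$ with $\Gamma_-$. Let $I$ be as in either part of Lemma \ref{taylor}. In the second case, work in the variable supplied by $\omega$. Draw three segments:
\begin{itemize}
\item one from $-1$, of length $\ell$, in direction $2\pi/3+o(1)$;
\item one from $1$, of length $\ell$, in direction $\pi/3+o(1)$;
\item one from $\ell$, vertically, of length at most $1$.
\end{itemize}
By Lemma \ref{taylor} and the intermediate value theorem, we can arrange that $\arg\G_I=\vartheta$ at their ends. Continue them by a rising, a falling and a rising arm. Adding complex conjugates gives curves $\Gamma_-,\Gamma_0,\Gamma_+$.

By Lemma \ref{taylor}, $|\G_I|\le C$ within distance $\frac12$ of the segments of $\Gamma_0$, and $|\G_I|\ge c$ within distance $\frac12$ of the segments of $\Gamma_\pm$. On the falling arm $|\G_I|\le e^{-\ell^3/4}$. On the rising arms, and on all of $\Gamma_+$, we have $|\G_I|\ge e^{\ell^3/4}$.

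Hence $\Gamma_0$ is disjoint from $\Gamma_\pm$, and its endpoint is a zero lying between two poles. So $I$ is proper, $\Gamma_0$ ends in $Z_0$, and $\Gamma_\pm$ ends in $P_\pm$. We orient $\Gamma_0$ upwards, and $\Gamma_\pm$ positively around $Z_\pm$. For every $w$ that can be joined to $0$ without meeting $\Gamma_\pm$,
\begin{equation}\label{res}
\sum_{x\in Z_\pm}\frac1{\G_I'(x)(w-x)}=\frac1{2\pi i}\int_{\Gamma_\pm}\frac{dz}{\G_I(z)(w-z)} .
\end{equation}

\subsection{Alternative contour integral expressions}

Put $(I,I'):=(V,U)$ in the particle case and $(I,I'):=(U,V)$ in the hole case. Let $1_*$ be the indicator of $v\ge u$, $k'<k$ in the particle case, and of $k'\ge k$ in the hole case. With $Z_\pm$ referring to $I'$, define
\[
\J(I,I'):=\int_\gamma\sum_{x\in Z_-\cup Z_+}\frac{\G_I(w)}{\G_{I'}'(x)(w-x)}\frac{dw}{2\pi i},\qquad\Phi(I,I'):=1_*\int_\gamma\frac{\G_I(w)}{\G_{I'}(w)}\frac{dw}{2\pi i}.
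\]

\begin{lem}\label{alt}
If \eqref{K} applies, and $U,V$ are proper and have small $\varrho$, then for every choice of $\gamma$
\[
K(U,V)=\frac{k'!\,G_V(0)}{(k-1)!\,G_U(0)}\,\big[\J(I,I')-\Phi(I,I')\big].
\]
\end{lem}

\begin{proof}
In the particle case, all poles of the integrands in \eqref{K} lie in $V$, and $\gamma$ surrounds $V$. This gives the formula.

Consider the hole case. The function $G_V(w)/(w-x)$ has poles at each $l\in V\setminus X$, and at $x$ if $x\in V$. For $l\in V\setminus X$, the residue theorem to the right of $\gamma$ gives
\[
\sum_{x\in X,\,x\ge u}\frac1{G_U'(x)(l-x)}=\int_\gamma\frac{dz}{2\pi i\,G_U(z)(z-l)}+\frac{1_{(l>0)}}{G_U(l)} .
\]
Multiply by $\Res_lG_V$ and sum over $l$. The integrals give the term $\J$. The other terms, together with the residues at $x$, add up to the sum $\Phi_+$ of the residues of $G_V/G_U$ to the right of $0$.

The second term of \eqref{K} is $-1_{(k'<k)}\Phi_+$. Indeed, $G_V/G_U$ has no poles to the left of $0$ if $v\ge u$ and $k'<k$, and none to the right if $v<u$. What remains is $1_{(k'\ge k)}\Phi_+$. For $k'\ge k$ we have $G_V/G_U=O(w^{-2})$, so $\Phi_+=-\frac1{2\pi i}\int_\gamma G_V/G_U$.
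\end{proof}

When the two sites coincide, the prefactor is $k/(u(u-k))$, which has the sign $\iota$. In the hole case with $k=k'$, the term $\Phi$ contributes exactly the identity matrix to $K$, and the holes have kernel $1-K$. Write $I_p,I_p'$ for the two intervals of a site $p=(u,k)$. After conjugation and transposition, the dots therefore have the kernel
\begin{equation}\label{dots}
\K(p,p')=\frac k{|u(u-k)|}\big[\J(I_p,I'_{p'})-1_{(k<k')}\Phi(I_p,I'_{p'})\big].
\end{equation}
The prefactor here is $q(1+O(\varrho))$.

\subsection{Proof of Theorem \ref{rate}(1)}

Since $q|\sigma|=1/|\kappa|$, the result follows from \eqref{dots} and the next lemma.

\begin{lem}\label{JPhi}
Let $I,I'\in\W_L$ have coordinates $(\tau,\xi)$ and $(\tau',\xi')$. Then
\[
|\sigma|^{-1}\J(I,I')=\widetilde K_{\Ai}(\tau,\xi;\tau',\xi')+O(\e).
\]
If $\tau-\tau'\ge1/L$, then also $|\sigma|^{-1}\Phi(I,I')=(\widetilde K_{\Ai}-K_{\Ai})(\tau,\xi;\tau',\xi')+O(\e)$.
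\end{lem}

\begin{proof}
Take $|\sigma|$ as the unit, and let $\sigma>0$. For $\sigma<0$, the substitution $w\mapsto-w$ leads to the same integrals.

Choose $\gamma$ by solving $\zeta'=-i-\Re h/|h|$, with $h$ evaluated at $\psi(\zeta)$. The right side is continuous, so a solution exists. Along it,
\[
\frac d{ds}\Re g=\Re(h\zeta')=\Im h-\frac{(\Re h)^2}{|h|}\le-|h| .
\]
By \eqref{hloc}, $|h|\ge\frac12$ for $|w|\le1/(12\e)$. The Schwarz--Pick lemma gives $|h(w)|\ge c\,r|h(ir)|/|w|$ for $w\in\mathcal C$ with $|w|\ge r$. Hence
\[
|h(w)|\ge c\min\big(1,1/(\e|w|)\big)\qquad\text{in }\mathcal C.
\]
So $\Re g\le-c\ell^3$ at the end of the near part, and $d\Re g\le-c\ell\,d\Lambda$ afterwards as long as $w\in\mathcal C$. By Lemma \ref{middle}(1), it follows that $\Re g\le-c\ell\Lambda$ on the whole far part. By \eqref{F}, $|F_I|\le C\Lambda$ there. Thus on the far part
\begin{equation}\label{decay}
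|\G_I|\le Ce^{-c\ell\Lambda}\qquad\text{for every }I\in\W_L .
\end{equation}
The near part ends at a point of modulus at most $2\ell$ and argument $5\pi/12+o(1)$. We replace it by the segment with the same ends.

Now build $\Gamma_\pm$ for $I'$. By \eqref{decay} and Lemma \ref{taylor}, $|\G_{I'}|\le C$ on $\gamma$, so $\gamma$ avoids the rising arms. It also keeps a distance $c$ from the segments of $\Gamma_\pm$. So we may insert \eqref{res} into $\J$.

By \eqref{tail} and \eqref{decay}, the far part of $\gamma$ contributes $O(e^{-c\ell^2})$. By \eqref{armint}, the arms and the segments of $\Gamma_+$ contribute $O(e^{-\ell^3/4})$. On the remaining segments, Lemma \ref{taylor} shows that the integrand is that of $\widetilde K_{\Ai}$ times $1+O(\e(1+|w|^4+|z|^4))$. That integrand decays like $e^{-c|w|^3-c|z|^3}$. This proves the first claim.

Next let $\tau-\tau'\ge1/L$. Then $1_*=1$. In the particle case this holds because $(v-u)/|\kappa|=2(\tau-\tau')B/|\sigma|+O(1)$. Choose $\gamma$ with $\beta=0$. By \eqref{F}, on the far part
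\[
d\Re(F_I-F_{I'})=\big(-2(\tau-\tau')\sin\arg w+O(1/\ell)\big)\,d\Lambda .
\]
As before, this gives $|\G_I/\G_{I'}|\le Ce^{-c\Lambda}$ there. The near part can be replaced by an almost vertical segment. On it, Lemma \ref{taylor} gives the Gaussian integral of $e^{(\tau-\tau')w^2-(\xi-\xi')w}$, with error $O(\e)$.
\end{proof}

\subsection{Proof of Theorem \ref{rate}(2)}

Fix a site $(u,k)$ and put $I:=\{u-k,\dots,u-1\}$. The coordinates $(\tau,\xi)$ of $I$ are those of $(u-\frac12,k)$. Let $H$ be the number of dots of row $k$ in $[u,M]$, minus $m$. Then for all $j\in\Z$, on that row,
\begin{equation}\label{YH}
Y_j>\xi\iff(\sgn\sigma)H\ge j .
\end{equation}

\begin{lem}\label{gen}
Let $I$ be as in either part of Lemma \ref{taylor}, and let $\theta\ne0$. Put $\Theta:=\theta-1$ on $\Gamma_-$ and $\Theta:=1-\theta^{-1}$ on $\Gamma_+$. Then $\EE\theta^H=\det(1+\mathsf C\mathsf C^{\mathsf T})$, where
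\[
\mathsf C(w,z):=\frac{\big(\Theta(z)\G_I(w)/\G_I(z)\big)^{1/2}}{2\pi i\,(w-z)},\qquad w\in\Gamma_0,\quad z\in\Gamma_-\cup\Gamma_+,
\]
and kernels are integrated against $dw$ and $dz$.
\end{lem}

\begin{proof}
Let $N$ be the number of particles of row $k$ in $[u,\infty)$. Then $\EE\theta^N=\det(1+(\theta-1)K)$ on these sites. By \eqref{K}, this $K$ is a product of two matrices, summed over $x\in S_1$. We reverse their order.

To do so, put $Q_v(w):=\prod_{j=v-k}^{v-1}(w-j)$. For the intervals $U,V$ of the site $(v,k)$,
\[
k\,\frac{\prod_{j\in U}(x-j)}{\prod_{j\in V}(w-j)}=\frac1{w-x}\Big(\frac{Q_v(x)}{Q_v(w)}-\frac{Q_{v+1}(x)}{Q_{v+1}(w)}\Big).
\]
The sum over $u\le v\le x$ telescopes, and $Q_{x+1}(x)=0$. So $\EE\theta^N=\det(1+(\theta-1)\mathsf M)$, where
\[
\mathsf M(x,x')=\frac1{G_I'(x)}\oint\frac{G_I(w)}{(w-x)(w-x')}\frac{dw}{2\pi i},\qquad x,x'\in S_1 .
\]
Let $\widetilde{\mathsf M}$ be the matrix on $Z_-\cup Z_+$ given by the same formula, with $\G_I$ in place of $G_I$ and $\Gamma_0$ as contour. Let $1_+$ be the projection onto $Z_+$. We claim that
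\begin{equation}\label{claim}
\EE\theta^{H+|Z_+|}=\det\big(1+(\theta-1)(\widetilde{\mathsf M}+1_+)\big).
\end{equation}

In the particle case $N=H+|Z_+|$, and moving the contour across $Z_+$ gives $\mathsf M=\widetilde{\mathsf M}+1_+$.

In the hole case $|S_1|-N=H+|Z_+|$. Write $\mathsf M=1+\mathsf M_2$, where $\mathsf M_2$ collects the residues at $S_2$. Then $\EE\theta^{|S_1|-N}=\det(1+(1-\theta)\mathsf M_2)$. Reversing the order of the factors once more replaces $\mathsf M_2$ by the matrix
\[
\frac1{\G_I'(j)}\sum_{x\in S_1}\frac{\Res_x\G_I}{(x-j)(x-j')},\qquad j,j'\in S_2 .
\]
By the residue theorem to the right of $\Gamma_0$, this is $-(\widetilde{\mathsf M}+1_+)$. So \eqref{claim} holds in both cases.

Dividing the rows in $Z_+$ by $\theta$ gives $\EE\theta^H=\det(1+\Theta\widetilde{\mathsf M})$. A last reversal gives an operator on $\Gamma_0$. In it we write the sum over $Z_\pm$ as an integral over $\Gamma_\pm$, as in \eqref{res}.
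\end{proof}

\begin{lem}\label{TV}
Let $\mathcal N:=\#\{j:\LL_j(\tau)>\xi\}$. For $I\in\W_L$, the total variation distance between $(\sgn\sigma)H$ and $\mathcal N$ is $O(\e)$. For $I$ as in Lemma \ref{taylor}(2), the same holds with $\tau$ replaced by $0$ and error $O(\e^2)$.
\end{lem}

\begin{proof}
Let $\sigma>0$ and $\frac12\le|\theta|\le2$. The form $dw\,dz/(w-z)^2$ is M\"obius invariant, so we may work in the variable used to build the curves.

We first bound the Hilbert--Schmidt norm of $\mathsf C$ away from the segments of $\Gamma_0$ and $\Gamma_-$. Suppose that $w$ and $z$ both lie on arms, with $y=|\G_I(w)|$ and $y'=|\G_I(z)|$. Using \eqref{koebe} twice gives
\[
\frac{|dw||dz|}{|w-z|^2}\le64\,\frac{dy}y\frac{dy'}{y'} .
\]
So this part contributes $O(e^{-\ell^3/2})$ to the squared norm. If one point lies on an arm and the other on a segment, then $|w-z|\ge\frac12$ and \eqref{armint} applies. On the segments of $\Gamma_+$ we have $|\G_I|\ge e^{\ell^3/4}$. Altogether, these parts have norm $O(e^{-c\ell^3})$.

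On the remaining segments we have $\Re w\ge1$ and $\Re z\le-1$. There we replace $\G_I$ by $e^{z^3/3+\tau z^2-\xi z}$. By Lemma \ref{taylor}, the error in Hilbert--Schmidt norm is $O(\e)$ in the first case. In the second case, with $\tau=0$, it is $O(\e^2(1+\xi^2)e^{-\xi})=O(\e^2)$. Extending the segments to rays costs $O(e^{-c\ell^3})$.

The resulting determinant is $\det(1+(\theta-1)K_{\Ai})_{L^2(\xi,\infty)}=\EE\theta^{\mathcal N}$. This follows by reversing the order of factors and using $\int_\xi^\infty e^{-x(w-z)}dx=e^{-\xi(w-z)}/(w-z)$.

All the Hilbert--Schmidt norms are bounded, and the determinant is Lipschitz on bounded sets of trace class operators. So $\EE\theta^H-\EE\theta^{\mathcal N}$ has the stated order. Cauchy's estimate on $|\theta|=2^{\pm1}$ bounds its $j$th coefficient by that order times $2^{-|j|}$.

For $\sigma<0$ the main loop is $\Gamma_+$. Reflection reverses the orientation of $\Gamma_0$, so the weight becomes $\theta^{-1}-1$, and we obtain $\EE\theta^{-\mathcal N}$.
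\end{proof}

With \eqref{YH}, this proves Theorem \ref{rate}(2) for $\xi\le2\log(1/\e)$. For larger $\xi$, both probabilities are $1-O(\e^2)$, by monotonicity and the Tracy--Widom tail bound.

\section{Proof of the criterion}

Lemma \ref{scale} gives (a)$\Leftrightarrow$(b). Suppose that (c) holds. Then $T\to\infty$, since $\LL_1$ is not piecewise linear, and (d) follows. It remains to prove (b)$\Rightarrow$(c) and (d)$\Rightarrow$(a).

\subsection{Sufficiency}

Let $\e\to0$. By Theorem \ref{rate}(1), the dots on any finite set of rows, at distinct limiting times, converge jointly to the points of $\LL$. By Lemma \ref{TV}, at a large level $\xi$ we have $H=0$ with high probability on each of these rows. So by \eqref{YH}, the paths $(Y_j)_{j\ge1}$ converge in finite-dimensional distributions, and $Y_0\to+\infty$. Only tightness remains.

We first describe the paths by lozenges. For $I=\{\alpha,\dots,\alpha'\}$, define an interval $I^*$ and two \emph{steps} $I\to I_1$ with probabilities $\mathsf p(I,I_1)$, as follows. Brackets denote integer intervals.
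\[
\begin{array}{l|c|cc|cc}
&I^*&I_1&\mathsf p&I_1&\mathsf p\\ \hline
\text{particle case}&[\alpha,\alpha'-1]&[\alpha-1,\alpha'-1]&\frac{t-\alpha'}{t-\alpha+1}&[\alpha-1,\alpha']&\frac{|I|}{t-\alpha+1}\\[4pt]
\text{hole case}&[\alpha-1,\alpha'+1]&[\alpha-1,\alpha']&\frac{t-\alpha+1}{|I|+1}&[\alpha,\alpha'+1]&\frac{\alpha'+1-t}{|I|+1}
\end{array}
\]
Here $I$ and $I_1$ index triangles of type $V$ in the particle case, and of type $U$ in the hole case. The triangle $I^*$ has the other type, and it forms a lozenge with $I$ and with each $I_1$. Call a step \emph{used} if the lozenge $\{I^*,I_1\}$ occurs.

Followed downwards, the dots with a given number lie on one chain of used steps. In the hole case, each step leads to the next row. In the particle case, the chain moves left along a row, and each step down is a particle.

The probabilities $\mathsf p$ define a Markov chain, which is a P\'olya urn. Its coordinate $\tau$ never increases. A direct check gives
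\begin{equation}\label{mart}
\G_I=\sum_{I_1}\mathsf p(I,I_1)\,\G_{I_1}.
\end{equation}
So for fixed real $z$, $\G_I(\sigma z)$ is a positive martingale of the urn. Fix $x,\eta>0$, and let $\e$ be small in terms of these too. Apply Doob's inequality with $z=\pm x/2\eta$, and use Lemma \ref{taylor}(1). For the urn started in $\W_L$, this gives
\begin{equation}\label{doob}
\PP\big(\text{it visits a point of $\W_L$ with }\Delta\tau\ge-\eta,\ |\Delta\xi|\ge x\big)\le3e^{-x^2/4\eta}.
\end{equation}

Put $\mathsf c_0:=|\sigma|/B$ in the particle case and $\mathsf c_0:=1/|\kappa|$ in the hole case. The next bound is similar in spirit to Dauvergne's Wiener density bounds \cite{Dau}. Its proof uses hitting kernels, as in \cite{BCR}.

\begin{lem}\label{traj}
For any chain of steps $\Pi=(I_0\to\dots\to I_N)$ in $\W_L$,
\[
\PP(\text{all steps of $\Pi$ are used})\le C\,\mathsf c_0\prod_{i=1}^N\mathsf p(I_{i-1},I_i).
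\]
\end{lem}

\begin{proof}
Every interval $I$ of the window is proper. It also has $Z_-\cup Z_+\ne\emptyset$, since $\J(I,I)\ne0$ by Lemma \ref{JPhi}. So $S_1,S_2,S_3$ are non-empty, and \eqref{Ken} applies.

Up to signs, the prefactor in Lemma \ref{alt} is a product $\mathsf w_I\mathsf w'_{I'}$. Its factors are $|k'!\,G_V(0)|$ and $|(k-1)!\,G_U(0)|^{-1}$. One checks that $\mathsf p(I,I_1)=\mathsf w_{I_1}/\mathsf w_I$. The number $\mathsf c(I):=\mathsf w_I\mathsf w'_{I^*}$ equals $1/(t-\alpha')$ in the particle case, and the prefactor of \eqref{dots} in the hole case. In both cases $\mathsf c(I)|\sigma|\asymp\mathsf c_0$. Put
\[
\mathsf j(I,I_1):=\mathsf c(I_1)\J(I,I_1^*),\qquad\mathsf g(I,I_1):=\mathsf c(I_1)\Phi(I,I_1^*).
\]

Then $\mathsf g(I,I_1)$ is the probability that the urn started at $I$ visits $I_1$. In the particle case, this is because the binomial coefficient after \eqref{K} counts the chains from $I$ to $I_1$. In the hole case, both sides satisfy the recursion \eqref{mart} for $|I|<|I_1|$, and they agree for $|I|\ge|I_1|$. By \eqref{Ken}, the probability in the lemma is $\prod_i\mathsf p(I_{i-1},I_i)$ times
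\[
\mathsf D:=\big|\det[(\mathsf j-\mathsf g)(I_i,I_j)]_{1\le i\le N,\ 0\le j<N}\big| .
\]

Let $\mathsf f(I_i,I_j)$ be the probability that the urn started at $I_i$ first returns to $\Pi$ at $I_j$. Let $e_i$ be the probability that it never returns. On $\Pi$, the matrix $1-\mathsf f$ is unit triangular and $(1-\mathsf f)\mathsf g=1$. Hence
\[
\mathsf D=\big|\det[\mathsf l(i,j)-\delta_{ij}]_{1\le i\le N,\ 0\le j<N}\big|,\qquad\mathsf l:=(1-\mathsf f)\mathsf j .
\]

By \eqref{doob}, we can choose $L'$ so that, after leaving $\W_{L'}$, the urn reaches $\W_L$ with probability at most $\frac12$. The chance of leaving $\W_{L'}$ before returning to $\Pi$ is then at most $2e_i$. By \eqref{mart}, $\mathsf j(\cdot,I_j)$ is harmonic for the urn. By Lemma \ref{JPhi}, it is $O(\mathsf c_0)$ on $\W_{L'+1}$. Stopping the urn when it returns to $\Pi$ or leaves $\W_{L'}$ therefore gives
\[
|\mathsf l(i,j)|\le C\mathsf c_0e_i .
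\]

Next choose an interval $I_\circ$ with coordinates close to $(L+1,0)$. By Lemma \ref{JPhi}, $\mathsf g(I_\circ,I_i)\ge c\,\mathsf c_0$ for all $i$. Decomposing by the last visit to $\Pi$ gives $\sum_i\mathsf g(I_\circ,I_i)e_i\le1$. So $\mathsf c_0\sum_ie_i\le C$.

Finally, expand $\mathsf D$ into the minors of $\mathsf l$ with rows $S\cup\{N\}$ and columns $S\cup\{0\}$, for $S\subset\{1,\dots,N-1\}$. Hadamard's inequality gives
\[
\mathsf D\le C\mathsf c_0\sum_{r\ge0}\frac{(r+1)^{(r+1)/2}}{r!}\Big(C\mathsf c_0\sum_ie_i\Big)^r\le C'\mathsf c_0 .\qedhere
\]
\end{proof}

Fix a row with $|\tau|\le L$, and let $x,\eta\le1$. Consider a dot on this row with $|\xi|\le L$. Follow its chain until $\xi$ has first changed by $x$, and sum Lemma \ref{traj} over the chains for which this takes time at most $\eta$. There are $O(|\kappa|)$ possible dots. In the particle case we include the step that represents the dot itself, which has $\mathsf p\asymp k_0/A$. Each dot then carries a factor $O(1/|\kappa|)$ in both cases. By \eqref{doob},
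\[
\PP\big(\text{the path of some such dot moves by $x$ within time $\eta$}\big)\le Ce^{-x^2/4\eta}.
\]

Now fix a compact time interval and $J\ge1$, and take a grid of rows with spacing about $\eta/2$. The limit $\LL$ is continuous, and the finite-dimensional distributions converge. So we can choose $L$, independently of $\eta$, such that $|Y_j|\le L$ on all grid rows for $j\le J$, with limiting probability as close to $1$ as we wish. On this event, the probability that one of these paths moves by $x$ between consecutive grid rows is at most $C\eta^{-1}e^{-x^2/4\eta}$. This tends to $0$ with $\eta$. Hence the paths are tight, and (c) holds.

\subsection{Necessity}\label{nec}

Assume (d). The Airy point process has arbitrarily close pairs of points with positive probability, so $|\kappa|\to\infty$. Thus Lemma \ref{scale} applies. Suppose that (a) fails. By \eqref{h0}, we may pass to a subsequence on which $\sigma^4|h'(0)|\ge c$, so that $\varsigma^4|h'(0)|\asymp1$.

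\emph{Step 1: the limiting kernel.} Take $\varsigma$ as the unit of length in the $w$-plane. Then $D\to\infty$, $|h(0)|\le1$, $\int\rho(dx)/x^2\asymp1$, and $\delta\ge2c_1$ for some $c_1\in(0,1)$. By \eqref{hw}, along a further subsequence $h\to h_\infty$ locally uniformly on $\Omega:=\C\setminus\{x\in\R:|x|\ge c_1\}$. The limit satisfies $h_\infty'(0)\ne0$ and $|h_\infty(iy)|\le C(1+|y|)$. Also
\begin{equation}\label{Imh}
-\Im h(w)=\Im w\int\frac{\rho(dx)}{|w-x|^2}\ge\frac c{|w|}\qquad(w\in\mathcal C,\ |w|\ge1),
\end{equation}
and the same bound holds for $h_\infty$. Define $g_\infty$ by $g_\infty(0)=0$ and $g_\infty'=w^2h_\infty$.

Give the sites of row $\lfloor k_0\rfloor$ the new coordinate $x:=\xi\varsigma/\sigma$, which has spacing $q\varsigma\to0$. Consider the intervals of sites with $|x|\le L$. By Lemma \ref{scale}, they satisfy $\varrho\to0$ and $q\lambda\varsigma^2\to0$. So by \eqref{F} and \eqref{smear},
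\[
\log\G_I(w)=g_\infty(w)-xw+o(1)
\]
locally uniformly on $\Omega$.

Choose $\gamma$ with $\beta=0$. It converges locally to $i\R$, and $d\Re g=\Im h\,ds$ along it. By \eqref{Imh}, \eqref{F} and Lemma \ref{middle}(1), $|\G_I|\le Ce^{-c\Lambda}$ on $\gamma$.

Let $\Gamma^\infty$ consist of the segments from $-c_1/2$ to $e^{5\pi i/6}$ and from $c_1/2$ to $e^{\pi i/6}$, continued radially to infinity, together with their conjugates. Orient its left part upwards and its right part downwards. On the two upper rays $w^2dw$ is a positive multiple of $i$. So \eqref{Imh} gives $\Re g_\infty\ge c|w|^2-C$ on them.

Fix a large $\ell$, and cut these rays and the imaginary axis at radius $\ell$. Near each of the three cut points, $(\log\G_I)'$ has modulus at least $c\ell$. By the Schwarz--Pick lemma, it is almost constant on a unit disc. So we can move each point by less than $1$, keeping $|\G_I|$ fixed, until $\arg\G_I=\vartheta$. We then attach rising, falling and rising arms.

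As in Section 3.1, the intervals are proper and \eqref{res} holds. By \eqref{tail} and \eqref{armint}, the arms and the far part of $\gamma$ contribute $O(e^{-c\ell^2})$ to $\J$. Pass to the limit along the subsequence, and then let $\ell\to\infty$. By \eqref{dots}, $(q\varsigma)^{-1}\K$ converges locally uniformly to the analytic kernel
\begin{equation}\label{Kinf}
\K_\infty(x,y)=\int_{i\R}\int_{\Gamma^\infty}\frac{e^{g_\infty(w)-xw}}{e^{g_\infty(z)-yz}}\frac{dz\,dw}{(2\pi i)^2(w-z)} .
\end{equation}

\emph{Step 2: this kernel does not give the Airy process.} Suppose first that $\varsigma/\sigma\to0$ along a subsequence. Then the expected number of dots in any bounded range of $\xi$ tends to zero, which contradicts (d).

So we may assume that $\varsigma/\sigma$ has a non-zero limit. After a linear change of variables, we may take $x=\xi$ in \eqref{Kinf}. By (d), $\K_\infty$ has the same correlation functions as
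\[
\mathsf A(x,y):=\int_0^\infty\Ai(x+s)\Ai(y+s)\,ds,
\]
which is positive for $x,y\ge0$.

We compare determinants of sizes up to three; see \cite{St} for arguments of this kind. Sizes one and two give $\K_\infty(x,x)=\mathsf A(x,x)$ and $\K_\infty(x,y)\K_\infty(y,x)=\mathsf A(x,y)^2$. Size three shows that the two cyclic products of $\K_\infty$ on three points have the same sum as those of $\mathsf A$. They also have the same product, so they equal those of $\mathsf A$. Hence for $x,y\ge0$,
\[
\K_\infty(x,y)=\mathsf A(x,y)\,\chi(x)/\chi(y),\qquad\chi(x):=\K_\infty(x,0)/\mathsf A(x,0).
\]

Apply $-(\partial_x+\partial_y)$ to both sides. This cancels the factor $1/(w-z)$ in \eqref{Kinf}. With $l:=\chi'/\chi$, we get
\[
\phi_1(x)\phi_2(y)=\frac{\chi(x)}{\chi(y)}\big[\Ai(x)\Ai(y)-(l(x)-l(y))\mathsf A(x,y)\big],
\]
where $\phi_1(x):=\frac1{2\pi i}\int_{i\R}e^{g_\infty(w)-xw}dw$ and $\phi_2$ is the corresponding integral in $z$. Multiply this identity by the one with $x$ and $y$ exchanged, and use the case $x=y$. The result is $(l(x)-l(y))^2\mathsf A(x,y)^2=0$.

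So $l$ is constant, and $\phi_1$ is a multiple of $e^{lx}\Ai(x)$. By analyticity, $(\partial_x-l)^2\phi_1=x\phi_1$ on $\R$. Fourier inversion then gives $g_\infty'(w)=(w+l)^2$. Since $g_\infty'(0)=0$, we have $l=0$, and so $h_\infty$ is constant. This contradicts $h_\infty'(0)\ne0$, and completes the proof of Theorem \ref{main}.

\subsection{Proof of Corollary \ref{cor}}\label{cors}

Consider the $j$th derivative of $\log|R|$ at $t$, for $0\le j\le3$. By weak convergence, without the stray dots it would be $n^{-j}$ times the corresponding quantity for $\mu$, up to $o(n^{-j})$. Stray dots at distance at least $1$ from $t$ add $O(\sum|x-t|^{-j-1})$.

There are $o(n)$ stray dots. So under the hypothesis of (2), H\"older's inequality shows that this sum is $o(n^{-j})$ for $j\le2$. For $j=3$ it is $o(n^{-8/3})$. Hence $|A|,|B|\asymp n$, $|\sigma|\asymp n^{2/3}$, $\delta/n^{2/3}\to\infty$ and $f''''(t)=o(n^{-8/3})$. This proves (2). Without stray dots, $\delta\asymp n$ and $f''''(t)=O(n^{-3})$, which proves (1).

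For (3), put $\delta_0:=\operatorname{dist}(t,E)\ge\delta$. If $\delta_0/n^{2/3}\to\infty$, then (2) applies. Otherwise pass to a subsequence on which $\delta_0=O(n^{2/3})$, and either $\delta_0=O(n^{1/2})$ or $\delta_0/n^{1/2}\to\infty$. In the first case $q=O(\delta_0^{-2})$, and \eqref{basic} gives $\e^3\ge1/(2q\delta^2)\ge c$. In the second case $|A|,|B|\asymp n$, so $f'''(t)=O(\delta_0^{-3})$, and again $\e\ge c$.

\section{Existence of the contours}\label{cont}

\subsection{Proof of Lemma \ref{middle}}

Partial fractions give
\[
\Psi(w)=AB\Big(w-\frac{A^2}{k_0}\log(1+w/A)+\frac{B^2}{k_0}\log(1+w/B)\Big).
\]
For $w\in\HH$, let $\theta,\theta_A,\theta_B$ be the arguments of $w$, $1+w/A$ and $1+w/B$.

In the particle case $0<\theta_A<\theta_B<\theta$, so $\Im\Psi>-W$ in $\HH$. On $\R$, we have $\Im\Psi=-W$ to the left of $-A$, and $\Im\Psi\ge0$ to the right of $-A$. In the hole case $0<\theta_A<\theta$ and $\theta-\pi<\theta_B<0$, and $\Im\Psi\ge0$ on $\R$.

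In both cases $\Psi\to\infty$ at $-A$, $-B$ and $\infty$, and $\Psi'\ne0$ in $\HH$. So $\Psi$ is a proper unramified map from $\{w\in\HH:\Im\Psi<0\}$ to the strip, and is conformal on each component. Let $\psi$ invert it on the component that contains $iy$ for small $y>0$. In the particle case, the same argument applies after reflection across $(-\infty,-A)$. It shows that $\psi$ extends univalently to $-2W<\Im\zeta<0$, omits $[-A,\infty)$, and maps the line $\Im\zeta=-W$ into $(-\infty,-A)$.

The path $\zeta(s)$ has argument in $[5\pi/4,7\pi/4]$. So $w(s)$ starts with argument in $[5\pi/12,7\pi/12]$, up to $o(1)$. Now
\[
\Psi(w)=\int_0^1\frac{w^3y^2\,dy}{(1+yw/A)(1+yw/B)},
\]
and the integrand has argument $3\theta-\theta_A-\theta_B$, with $\theta_A,\theta_B$ evaluated at $yw$. This argument lies in the following ranges.
\[
\begin{array}{l|l|l}
\text{hole case}&\theta=\pi/8&(\pi/4,5\pi/4)\\
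\text{hole case}&\theta=7\pi/8&(7\pi/4,11\pi/4)\\
\text{particle case}&\theta=\pi/3&(\pi/3,\pi)\\
\text{particle case}&\theta=11\pi/12,\ |w|\le A/2&(7\pi/4,11\pi/4)
\end{array}
\]
In the last line we used $\theta_A\le\pi/12$, which follows from $|w|\le|w+A|$. Each range is a convex sector disjoint from the sector containing $\zeta$. So $w(s)$ cannot meet these rays. This proves the claims about $\mathcal C$. In the hole case $w(s)\to\infty$, because $\Psi$ is bounded on bounded parts of $\mathcal C$.

Along the path, $ds\le|\Psi'||dw|\le\sqrt2\,ds$. Also $|\Psi'|\ge|w|^2(1+|w|/D)^{-2}$. These inequalities give (2).

It remains to treat $s\ge s_1$ in the particle case. For $w\in\mathcal C$ with $A/4\le|w|\le A/2$, we have $|\Psi'|\asymp AB$. Hence $s_1\ge cA^2B\ge c'W$ and $\Lambda(s_1)\ge cAB$. So for $s\ge s_1$, the point $\zeta(s)/W$ lies in a fixed compact subset of the strip $-2<\Im\zeta<0$. Koebe's distortion theorem gives $|\psi'(\zeta(s))|\asymp1/(AB)$ there. The Koebe quarter theorem then shows that $w(s)$ has distance at least $cW/(AB)\ge cA$ from $[-A,\infty)$. In particular, $\Lambda(s)-\Lambda(s_1)\le CW/A\le C'AB$. This proves (1).

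\subsection{Proof of Lemma \ref{arms}}

We count critical points as in \cite{DM1,P}. Let $S:=S_1\cup S_2\cup S_3$. The function $G_I'/G_I=\sum_{x\in S}\pm1/(w-x)$ has at most $|S|-1$ zeros. The sign is constant on each $S_i$, so there is a zero between any two consecutive points of the same $S_i$. This accounts for at least $|S|-3$ real zeros.

So $\G$ has at most one pair of non-real critical points, and hence at most one critical value in $\HH$. Choose $\vartheta$ so that the open quadrant with bisector $e^{i\vartheta}$ contains no critical value.

Every inverse branch of $\G$ is then univalent on this quadrant. Since $\G$ maps $\R\cup\{\infty\}$ to itself, the branch through $z_0$ takes its values in $\HH$. Let $z(y)$ be its restriction to the bisector. As $y\to0$ or $y\to\infty$, this curve approaches the finite set of zeros or of poles, and so it converges to one of them.

The disc with centre $ye^{i\vartheta}$ and radius $y/2$ lies in the quadrant. Its image omits every $w$ with $|\G(w)|\notin(y/2,3y/2)$. The Koebe quarter theorem gives $|z(y)-w|\ge\frac14\cdot\frac y2|z'(y)|$, which is \eqref{koebe}.

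\end{document}
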